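\documentclass[12pt,english]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,bm}
\usepackage{babel}
\begin{document}

\title{Optimal new physics upper bound on the branching ratio of
$B_s\rightarrow l_1l_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an inequality
$B(B_s\to l_1l_2)\le\kappa\,B(B^0\to K^{*0}l_1l_2)$ for any two charged
leptons. It holds when all ten $b\to sl_1l_2$ four-fermion operators are
present together, with arbitrary complex couplings. The constant $\kappa$ is
given in closed form and needs no input on tensor form factors or charm
loops. It is the smallest possible constant for equal lepton flavours, and
is within $9\%$ of the smallest for $e\tau$. The LHCb search for
$B^0\to K^{*0}\tau e$ then gives $B(B_s\to e^\pm\tau^\mp)<6.5\times10^{-4}$
at $90\%$ CL. This is less than half the direct limit, which to our knowledge
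was the best bound valid for general couplings. For vector/axial-vector
interactions we find $B(B_s\to e^+e^-)<1.2\times10^{-13}$ and
$B(B_s\to\tau^+\tau^-)<5.5\times10^{-3}$ at $95\%$ CL, without assuming
lepton universality, real couplings or a model of long-distance effects.
\end{abstract}

\maketitle

Leptonic $B_s$ decays are among the cleanest probes of the flavour changing
neutral interaction $b\to s$, because their only hadronic input is a decay
constant. So far only $B_s\to\mu^+\mu^-$ has been seen, at a rate compatible
with the standard model (SM) \cite{mumu}. For three of the other channels the
direct limits are \cite{lhcb-ee,lhcb-tt,belle-et}
\begin{align}
B(B_s\to e^+e^-)&<9.4\times10^{-9}\quad(90\%\ {\rm CL}),\nonumber\\
B(B_s\to\tau^+\tau^-)&<6.8\times10^{-3}\quad(95\%\ {\rm CL}),\label{direct}\\
B(B_s\to e^\pm\tau^\mp)&<1.4\times10^{-3}\quad(90\%\ {\rm CL}).\nonumber
\end{align}
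The SM predicts $8.5\times10^{-14}$ and $7.7\times10^{-7}$ for the first two
\cite{sm} and forbids the third. Much more is known about the related
semi-leptonic decays. LHCb has measured $B^0\to K^{*0}e^+e^-$
\cite{rk,ang-ee}, and has reached the level of $10^{-4}$ in
$B^0\to K^{*0}\tau^+\tau^-$ \cite{kst-tt} and $10^{-5}$ in
$B^0\to K^{*0}\tau e$ \cite{kst-te}.

The use of semi-leptonic rates to bound $B_s\to l^+l^-$ was studied by Alok
and Uma Sankar \cite{as} for $l=e,\mu$. They took vector/axial-vector and
scalar/pseudoscalar interactions one class at a time, with real couplings and
without interference with the SM amplitude. They found that the first class
cannot exceed the order of magnitude of the SM rate, and obtained no useful
limit on the second. Later bounds without scalars came from global fits
\cite{aps}, which need a description of the long-distance amplitudes. The
dependence of the $\tau^+\tau^-$ rates on real vector couplings is given in
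\cite{balta}. For unequal flavours, the closest work is that of
Be\v{c}irevi\'c {\it et al.} \cite{bsz16,bjps}. They give the rates without
tensor operators, and the ratios of leptonic to semi-leptonic rates for a
purely scalar and a purely left-handed interaction. These ratios do not bound
the general case, in which different operators can cancel in the
semi-leptonic rate. Descotes-Genon {\it et al.} \cite{dy} maximised branching
ratios over all couplings allowed by Drell--Yan data, and found
$B(B_s\to e\tau)<1.8\times10^{-2}$ at $95\%$ CL. We borrow their idea of
maximising one quadratic form in the couplings at a fixed value of another.

In this paper, we determine how large the ratio of $B(B_s\to l_1l_2)$ to
$B(B^0\to K^{*0}l_1l_2)$ can be, for any lepton masses and any mixture of
operators. General rate formulae are known \cite{ghz,bsz16}. We rederive the
semi-leptonic rate as a sum of squares, because in this form the tensor and
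long-distance amplitudes can be eliminated without being calculated. The
resulting inequality, its optimality and the limits which follow from it are
our results. We work to lowest order in QED and neglect CP violation in $B_s$
mixing. In the numerical work the $K^*$ is treated as narrow.

The general four-fermion Lagrangian for $b\to sl_1^-l_2^+$ is
$L_{VA}+L_{SP}+L_T+{\rm h.c.}$, with
\begin{align}
L_{VA}&=\sum_\pm\bar s\gamma_\mu(g_V^\pm+g_A^\pm\gamma_5)b\;
\bar l_1\gamma^\mu\Gamma_\pm l_2,\nonumber\\
L_{SP}&=\sum_\pm\bar s(g_S^\pm+g_P^\pm\gamma_5)b\;\bar l_1\Gamma_\pm l_2,
\label{lag}\\
L_T&=\sum_\pm g_T^\pm\,\bar s\sigma_{\mu\nu}b\;
\bar l_1\sigma^{\mu\nu}\Gamma_\pm l_2,\nonumber
\end{align}
where $\Gamma_-=1$ and $\Gamma_+=\gamma_5$. The ten couplings are complex and
include the SM terms. For $l_1\ne l_2$ the transition $b\to sl_2^-l_1^+$ has
ten more, which are independent of these. For $l_1=l_2$ the dipole and
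four-quark operators add a one-photon term $h_\mu\bar u\gamma^\mu v$ to the
semi-leptonic amplitude (see, for example, \cite{jc}). It contains the charm
loops and resonances. We allow $h_\mu$ to be any function of the hadron
momenta and polarisation.

Let $q$ be the dilepton momentum and $t=q^2$. We use the notation
\begin{equation}
m_\pm=m_1\pm m_2,\quad \mu_\pm=\frac{m_\pm}{\sqrt t},\quad
D_\pm=\sqrt{t-m_\mp^2},\quad \beta=\frac{D_+D_-}{t},\quad
r_\pm=-\frac{g_P^\pm}{m_b+m_s}.
\end{equation}
Write $H_\mu$ for the hadronic matrix element of
$\bar s\gamma_\mu\gamma_5b$. The equations of motion give
\begin{equation}
\langle\bar s\gamma_5b\rangle=-\frac{q\cdot H}{m_b+m_s},\qquad
q_\mu\,\bar u\gamma^\mu\Gamma_\pm v=m_\pm\,\bar u\Gamma_\pm v.\label{eom}
\end{equation}
In the leptonic decay $t=M^2\equiv m_{B_s}^2$ and $H_\mu=if_{B_s}q_\mu$, while
the vector, scalar and tensor matrix elements vanish. The spin sums are
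$\sum|\bar u\Gamma_\pm v|^2=2D_\pm^2$, and the two structures do not
interfere. Hence
\begin{equation}
\Gamma(\bar B_s\to l_1^-l_2^+)=\frac{f_{B_s}^2M^3}{8\pi}
\sum_\pm\left[\beta D_\pm^2\right]_{t=M^2}
\left|r_\pm+\frac{m_\pm g_A^\pm}{M^2}\right|^2.\label{lept}
\end{equation}
The CP conjugate decay has conjugated couplings and the same width.

Experiments quote the untagged, time-integrated branching ratio
\cite{debruyn}. The mass eigenstates $B_{H,L}$ are orthonormal combinations of
$B_s$ and $\bar B_s$, with lifetimes $\tau_H>\tau_L$. Therefore
\begin{align}
B(B_s\to l_1l_2)&=\frac12\sum_f
\left[\tau_H\Gamma(B_H\to f)+\tau_L\Gamma(B_L\to f)\right]\nonumber\\
&\le\frac{\tau_H}{2}\sum_f\left[\Gamma(B_s\to f)+\Gamma(\bar B_s\to f)\right]
=\tau_H\sum_f\Gamma(\bar B_s\to f).\label{mix}
\end{align}
For $l_1\ne l_2$, the sum includes both charge assignments. The same
convention applies to $B(B^0\to K^{*0}l_1l_2)$, which is CP averaged.

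We turn to $\bar B\to\bar K^*l_1^-l_2^+$, in the dilepton rest frame. By
Eq.~(\ref{eom}), $\bar u\gamma^0\Gamma_\pm v=\mu_\pm\bar u\Gamma_\pm v$. Also,
the six matrices $\gamma^0\gamma^i\Gamma_\pm$ span the $\sigma^{\mu\nu}$. The
full amplitude can thus be written as
\begin{equation}
{\cal M}=\sum_\pm\left[S_\pm\,\bar u\Gamma_\pm v
+\bm J_\pm\cdot\bar u\bm\gamma\Gamma_\pm v
+\bm T_\pm\cdot\bar u\gamma^0\bm\gamma\Gamma_\pm v\right].
\end{equation}
The coefficients do not depend on the direction $\bm n$ of $l_1$. The tensor
operators enter only $\bm T_\pm$. The photon term enters only $\bm J_-$,
because $\mu_-=0$ whenever it is present.

Put $\sigma_n=\bm\sigma\cdot\bm n$ and
$\bm\sigma_\perp=\bm\sigma-\bm n\sigma_n$. In the Dirac representation,
\[
u=\begin{pmatrix}\sqrt{E_1+m_1}\,\xi\\ \sqrt{E_1-m_1}\,\sigma_n\xi\end{pmatrix},
\qquad
v=\begin{pmatrix}-\sqrt{E_2-m_2}\,\sigma_n\eta\\ \sqrt{E_2+m_2}\,\eta\end{pmatrix}.
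\]
The sum and difference of $\sqrt{(E_1+m_1)(E_2+m_2)}$ and
$\sqrt{(E_1-m_1)(E_2-m_2)}$ are $D_+$ and $\mu_+D_+$. Those of
$\sqrt{(E_1+m_1)(E_2-m_2)}$ and $\sqrt{(E_1-m_1)(E_2+m_2)}$ are $D_-$ and
$\mu_-D_-$. So the bilinears are the following matrices, taken between
$\xi^\dagger$ and $\eta$:
\begin{align}
\bar uv&\to-D_-\sigma_n,&
\bar u\gamma_5v&\to D_+,\nonumber\\
\bar u\bm\gamma v&\to D_+(\bm\sigma_\perp+\mu_+\bm n\sigma_n),&
\bar u\bm\gamma\gamma_5v&\to-D_-(i\bm n\times\bm\sigma+\mu_-\bm n),\\
\bar u\gamma^0\bm\gamma v&\to D_+(\mu_+\bm\sigma_\perp+\bm n\sigma_n),&
\bar u\gamma^0\bm\gamma\gamma_5v&\to-D_-(i\mu_-\bm n\times\bm\sigma+\bm n).
\nonumber
\end{align}
Consider the inner product $\frac12{\rm tr}\,X^\dagger Y$, averaged over
$\bm n$. The structures $1$, $\sigma_n$, $\bm n$, $\bm n\sigma_n$,
$\bm\sigma_\perp$ and $\bm n\times\bm\sigma$ are mutually orthogonal, since
each mixed trace is either zero or odd in $\bm n$. Their squared norms are
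$1$, $1$, $\frac13\delta^{ij}$, $\frac13\delta^{ij}$, $\frac23\delta^{ij}$ and
$\frac23\delta^{ij}$. Summing over lepton spins and averaging over $\bm n$, we
get
\begin{equation}
\overline{|{\cal M}|^2}=2\sum_\pm\left\{D_\pm^2|S_\pm|^2+\frac{D_\mp^2}{3}
\left[2|\bm J_\pm+\mu_\mp\bm T_\pm|^2+|\mu_\mp\bm J_\pm+\bm T_\pm|^2\right]
\right\}.\label{squares}
\end{equation}

A tensor amplitude can cancel part of a vector amplitude, but not all of it.
This follows from the identity
\begin{equation}
2|\bm J+\mu\bm T|^2+|\mu\bm J+\bm T|^2
=(1+2\mu^2)\left|\bm T+\frac{3\mu\bm J}{1+2\mu^2}\right|^2
+\frac{2(1-\mu^2)^2}{1+2\mu^2}|\bm J|^2.\label{schur}
\end{equation}
The square bracket in Eq.~(\ref{squares}) is therefore at least
$\phi(\mu_\mp^2)|\bm J_\pm|^2$, where
\begin{equation}
\phi(x)=\begin{cases}
\phi_0(x)=2+x&\text{if }L_T=0,\\[1mm]
\phi_T(x)=2(1-x)^2/(1+2x)&\text{for any }L_T.
\end{cases}
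\end{equation}
No property of the tensor form factors has been used.

Next we sum over the $K^*$ polarisations. Take the hadrons to move along $z$.
The matrix element of $\bar sb$ vanishes. That of $\bar s\gamma_\mu b$ is
$H^V_\mu\propto\epsilon_{\mu\nu\rho\sigma}\epsilon^{*\nu}p_B^\rho
p_{K^*}^\sigma$. It has no time component and vanishes for a longitudinal
$K^*$. For polarisation along $x$, $\bm H$ points along $x$ and $\bm H^V$
along $y$, and the reverse holds for polarisation along $y$. For each of the
three polarisations, then,
\begin{equation}
S_\pm=(q\cdot H)\left(r_\pm+\frac{m_\pm g_A^\pm}{t}\right),\qquad
|\bm J_\pm|^2=|g_A^\pm|^2|\bm H|^2+|g_V^\pm|^2|\bm H^V|^2.\label{SJ}
\end{equation}
The one exception is $\bm J_-$ for $l_1=l_2$, which contains the photon term.
In that case we drop the whole non-negative bracket containing $\bm J_-$. In
terms of the standard form factors \cite{horgan},
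\begin{equation}
\sum|q\cdot H|^2=\lambda A_0^2,\qquad
\sum|\bm H|^2\equiv W=2(m_B+m_{K^*})^2A_1^2
+\frac{64m_B^2m_{K^*}^2}{t}A_{12}^2,\label{W}
\end{equation}
with $\lambda=(t_+-t)(t_--t)$ and $t_\pm=(m_B\pm m_{K^*})^2$. The $A_1$ term
comes from transverse $K^*$ mesons and the others from longitudinal ones.

The differential rate is
$d\Gamma/dt=\sqrt\lambda\,\beta\sum\overline{|{\cal M}|^2}/(256\pi^3m_B^3)$.
Define
\begin{equation}
I_n^\pm=\int\frac{dt}{t^n}\,\lambda^{3/2}\beta D_\pm^2A_0^2,\qquad
U^\pm=\frac13\int dt\,\sqrt\lambda\,\beta D_\mp^2\,\phi(\mu_\mp^2)\,W,
\label{ints}
\end{equation}
with limits $m_+^2\le t\le t_-$, and set $U^-=0$ if $l_1=l_2$. Dropping the
$|g_V^\pm|^2$ terms, we obtain
\begin{gather}
\Gamma(\bar B\to\bar K^*l_1^-l_2^+)\ge\frac{Q_++Q_-}{128\pi^3m_B^3},
\label{semi}\\
Q_\pm=I_0^\pm|r_\pm|^2+2m_\pm I_1^\pm\,{\rm Re}(r_\pm^*g_A^\pm)
+(m_\pm^2I_2^\pm+U^\pm)|g_A^\pm|^2.\label{Q}
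\end{gather}
$Q_\pm$ is unchanged when the couplings are conjugated, so
Eq.~(\ref{semi}) also holds for the CP average.

Every step was made at fixed $t$ and fixed polarisation. We may therefore
restrict both sides of Eq.~(\ref{semi}) to a bin in $t$, or to longitudinal
$K^*$ mesons. The argument also applies to other hadronic final states, such
as $K\pi$ or the inclusive $X_s$. After summing over their spins and internal
momenta, the interference of opposite-parity quark bilinears in $|S_\pm|^2$
and $|\bm J_\pm|^2$ is a pseudoscalar made of two momenta, and so it vanishes.
Only the hadronic factors in Eq.~(\ref{ints}) change.

Our numerical inputs are $m_B=5.280$, $M=5.367$, $m_{K^*}=0.896$,
$m_\tau=1.777$ and $f_{B_s}=0.2303$, all in GeV, together with
$\tau_B=1.517$~ps and $\tau_H/\tau_B=1.069$ \cite{pdg}. They enter through
\begin{equation}
N_\pm=16\pi^2\frac{\tau_H}{\tau_B}f_{B_s}^2m_B^3M^3
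\left[\beta D_\pm^2\right]_{t=M^2}
=2.037\times10^5\ {\rm GeV}^8\times\left[\beta D_\pm^2\right]_{t=M^2}.
\end{equation}
From here on all quantities are in GeV units. For the channels with a $\tau$
we use the lattice form factors \cite{horgan}
\begin{equation}
A_i(t)=\frac{a_0+a_1z}{1-t/m_R^2},\qquad
z=\frac{\sqrt{t_+-t}-\sqrt{t_+-12}}{\sqrt{t_+-t}+\sqrt{t_+-12}}.
\end{equation}
The parameters $(a_0,a_1,m_R)$ are $(0.5023,-1.608,5.367)$ for $A_0$,
$(0.2848,0.191,5.830)$ for $A_1$ and $(0.2195,0.332,5.830)$ for $A_{12}$.

The integrals can be done by hand with the Gauss--Chebyshev rule
\begin{equation}
\int_{c-d}^{c+d}F\,dt\simeq\frac{\pi d}{p}\sum_{j=1}^{p-1}
\sin\frac{j\pi}{p}\;F\!\left(c-d\cos\frac{j\pi}{p}\right).
\end{equation}
We take $p=6$ for $e\tau$ ($\pi d/p=4.205$) and $p=4$ for $\tau\tau$
($\pi d/p=2.587$). Table~\ref{nodes} lists the integrands and
Table~\ref{res} the results. Lowering $p$ to $4$ and $3$ respectively changes
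no integral by more than $2\%$. For $e\tau$ we neglect $m_e$, so that both
signs and both charge assignments have the same integrals.

\begin{table}[ht]
\caption{Integrands of Eq.~(\ref{ints}), for the upper sign, at the
quadrature points.}\label{nodes}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
&$t$&$\sqrt\lambda$&$A_0$&$W$&$dI_0/dt$&$dU/dt\ (\phi_0)$&$dU/dt\ (\phi_T)$\\
\hline
$e\tau$&4.234&22.54&0.4664&34.45&681&194&4\\
&7.173&19.32&0.5782&28.01&5416&989&135\\
&11.189&14.71&0.8012&27.92&11786&1801&520\\
&15.204&9.597&1.1751&32.81&11650&2212&889\\
&18.144&4.639&1.6476&40.11&3354&1669&777\\
\hline
$\tau\tau$&13.596&11.75&0.9993&30.26&5866&60.9&60.9\\
&15.925&8.555&1.2696&34.24&7310&292.6&292.6\\
&18.255&4.381&1.6711&40.48&2379&369.0&369.0\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[ht]
\caption{The resulting integrals and normalisations.}\label{res}
\begin{ruledtabular}
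\begin{tabular}{ccccccc}
&$N_+$&$I_0^+$&$I_1^+$&$I_2^+$&$U^+\ (\phi_0)$&$U^+\ (\phi_T)$\\
\hline
$e\tau$&$4.653\times10^6$&$1.202\times10^5$&$1.070\times10^4$&1064&
$2.315\times10^4$&7555\\
$\tau\tau$&$4.398\times10^6$&$3.400\times10^4$&2215&145.7&1544&1544\\
\end{tabular}
\end{ruledtabular}
\end{table}

As a check, we convert to the usual Wilson coefficients. Up to a sign,
$g_A^+$ and $g_P^+$ are $G_F\alpha|V_{tb}V_{ts}|/(2\sqrt2\pi)$ times
$C_{10}-C_{10}'$ and $C_P-C_P'$. Take $\alpha=1/133$,
$|V_{tb}V_{ts}|=0.041$ and $m_b+m_s=4.28$. The pseudoscalar, interference and
axial terms of Eq.~(\ref{Q}) then contribute to
$10^9B(B^0\to K^{*0}e^-\tau^+)$ with coefficients $4.2$, $5.7$ and $17.1$. The
values in Table~3 of \cite{bjps}, based on sum-rule form factors, are
$4.3(4)$, $5.8(4)$ and $16.6(1.7)$. The quark masses, $\alpha$ and the CKM
elements do not enter our bounds.

We first take the case $L_{SP}=0$. Then $r_\pm=0$, and
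Eqs.~(\ref{lept}), (\ref{mix}) and (\ref{semi}) give, term by term,
\begin{equation}
B(B_s\to l_1l_2)\le\kappa_{VA}\,B(B^0\to K^{*0}l_1l_2),\qquad
\kappa_{VA}=\max_\pm\frac{N_\pm m_\pm^2}{M^4\,(m_\pm^2I_2^\pm+U^\pm)}.
\label{kva}
\end{equation}
For $l_1=l_2$ only the upper sign is present.

For electrons we apply Eq.~(\ref{kva}) to longitudinal $K^*$ mesons with
$1.1<t<6$. Here we also set $L_T=0$, because QED corrections to a tensor
coupling escape the helicity suppression and could not be neglected. At these
low values of $t$ we use the combined sum-rule and lattice fit of \cite{bsz}.
It gives $A_{12}=0.270$, $0.282$ and $0.296$ at $t=1.1$, $3.55$ and $6$, to
which we assign a common error of $8\%$. Simpson's rule gives
$U^+=8.7\times10^3$, and hence $\kappa_{VA}=8.5\times10^{-7}$.

In this bin LHCb finds $dB/dt=(3.42\pm0.30)\times10^{-8}$ for muons
\cite{br-mumu}, a muon to electron ratio of $1.027\pm0.077$ \cite{rk}, and a
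longitudinal fraction of $0.58\pm0.07$ for electrons \cite{ang-ee}. The
longitudinal electron branching ratio is therefore
$\hat B\pm\sigma=(0.95\pm0.16)\times10^{-7}$. With errors added in quadrature,
a leptonic branching ratio $B$ is excluded by
\begin{equation}
k=\frac{B/\kappa-\hat B}{\sqrt{\sigma^2+\delta^2B^2/\kappa^2}}\label{stat}
\end{equation}
standard deviations, where $\delta$ is the relative error of $1/\kappa$. With
$\kappa=\kappa_{VA}$ and $\delta=0.16$ we get
\begin{equation}
B(B_s\to e^+e^-)<1.2\times10^{-13}\quad(95\%\ {\rm CL}),\label{ee}
\end{equation}
and $1.7\times10^{-13}$ at $3\sigma$.

This is a bound on the full rate. The tighter of the two $3\sigma$ figures in
\cite{as}, $7.9\times10^{-14}$, refers to the new physics term alone. It
allows $3.3\times10^{-13}$ once the SM amplitude is added coherently. Global
fits with more assumptions may give a smaller number than Eq.~(\ref{ee}). Our
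bound holds for any phases, any right-handed currents and any $h_\mu$.

For $\tau^+\tau^-$, Table~\ref{res} gives $\kappa_{VA}=19.8$, with or without
tensors. The limit $B(B^0\to K^{*0}\tau^+\tau^-)<2.8\times10^{-4}$
\cite{kst-tt}, taken with the published efficiency, then gives
\begin{equation}
B(B_s\to\tau^+\tau^-)<5.5\times10^{-3}\quad(95\%\ {\rm CL}).\label{tt}
\end{equation}
The form factor errors of about $7\%$ at $t=16$ \cite{horgan} imply an error of
about $14\%$ on this number, and the coefficients of \cite{balta} would raise
it by a similar amount. We therefore regard Eq.~(\ref{tt}) as matching the
direct limit rather than improving it.

We now allow all the operators in Eq.~(\ref{lag}) at once. The couplings
$r_\pm$ and $g_A^\pm$ can then interfere destructively in the semi-leptonic
decay. Suppressing the sign label, we complete the square in Eq.~(\ref{Q}):
\begin{equation}
Q=I_0|y|^2+\Delta|g_A|^2,\qquad y=r+\frac{mI_1}{I_0}g_A,\qquad
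\Delta=U+m^2\left(I_2-\frac{I_1^2}{I_0}\right).
\end{equation}
Since $I_1^2\le I_0I_2$, we have $\Delta\ge U$. The leptonic amplitude in
Eq.~(\ref{lept}) is
\begin{equation}
r+\frac{mg_A}{M^2}=y-wg_A,\qquad w=m\left(\frac{I_1}{I_0}-\frac1{M^2}\right),
\end{equation}
and the Cauchy--Schwarz inequality gives
\begin{equation}
|y-wg_A|^2\le\left(\frac1{I_0}+\frac{w^2}{\Delta}\right)Q.\label{cs}
\end{equation}
For $l_1=l_2$ and the lower sign, $m=0$ and the term $w^2/\Delta$ is absent.
We insert Eq.~(\ref{cs}) in Eq.~(\ref{lept}), sum over signs and charge
assignments, and use Eqs.~(\ref{mix}) and (\ref{semi}). This gives our main
result: {\it for all values of the couplings in Eq.~(\ref{lag}), and for any
photon amplitude,}
\begin{gather}
B(B_s\to l_1l_2)\le\kappa\,B(B^0\to K^{*0}l_1l_2),\nonumber\\
\kappa=\max_\pm N_\pm\left[\frac1{I_0^\pm}+
\frac{m_\pm^2\left(I_1^\pm/I_0^\pm-1/M^2\right)^2}
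{U^\pm+m_\pm^2\left(I_2^\pm-(I_1^\pm)^2/I_0^\pm\right)}\right],\label{main}
\end{gather}
{\it where $U^\pm$ is evaluated with $\phi_T$, or with $\phi_0$ if $L_T=0$.}

To see that $\kappa$ is optimal, keep only $g_A$ and $g_P$ for the sign which
gives the maximum, and put $h_\mu=0$. Choose $y=Ce^{i\theta}/I_0$ and
$g_A=-Ce^{i\theta}w/\Delta$ with $C$ real, and with $g_A=0$ if $m=0$. Then
Eq.~(\ref{cs}) is an equality, and so is Eq.~(\ref{semi}) with $\phi=\phi_0$.
For $l_1\ne l_2$, use the same $C$ and $\theta$ for both charge assignments.
The leptons now emerge in a single partial wave. The amplitudes for $\bar B_s$
and $B_s$ to reach it have equal moduli, with phases $e^{i\theta}$ and
$e^{-i\theta}$. By CP conjugation their ratio is the same for both charge
assignments. We can thus choose $\theta$ so that $B_L$ does not decay to this
state, which makes Eq.~(\ref{mix}) an equality too. The same construction with
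$g_P=0$ saturates Eq.~(\ref{kva}) with $\phi_0$.

So the constant evaluated with $\phi_0$ is attained. For $l_1=l_2$ only
$\phi(0)$ occurs, and $\phi_0(0)=\phi_T(0)$. In that case $\kappa$ is optimal
with tensors included, and it cannot be lowered without input on $h_\mu$. For
$l_1\ne l_2$ the optimal constant with tensors lies between the values for
$\phi_0$ and $\phi_T$. Data on $B\to Kl_1l_2$ cannot exclude these extremal
couplings. The couplings $g_A$ and $g_P$ do not contribute to that decay, and
$g_S$ can give it any rate without changing either side of Eq.~(\ref{main}).

For $e\tau$, Table~\ref{res} gives $N/I_0=38.7$ and $Nw^2=4.33\times10^4$. It
also gives $\Delta=2.35\times10^4$ without tensors and
$\Delta=7.91\times10^3$ with them. Thus
\begin{equation}
\kappa=40.6\quad(L_T=0),\qquad \kappa=44.2\quad(\text{any }L_T).\label{ket}
\end{equation}
The two values differ by $9\%$. Their error is dominated by $I_0$, whose
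integrand is centred near $t=12$. There $A_0=0.861(77)$, including systematic
errors \cite{horgan}, so we take $\delta=0.18$.

Equation~(\ref{ket}) shows that all possible cancellations together raise the
ratio by at most $14\%$ above its purely scalar value $N/I_0$. The reason is
that any $g_A$ which cancels $g_P$ in the spin-zero dilepton state also
produces spin-one dileptons. By Eq.~(\ref{schur}) and Table~\ref{res}, tensors
can remove at most about two thirds of that rate. This step is essential. With
$U$ replaced by zero, $\kappa$ would be about $160$ and the limit below would
be weaker than the direct one.

LHCb gives limits on $B^0\to K^{*0}\tau e$ for phase-space, left-handed and
scalar signal models, which differ by at most $16\%$ \cite{kst-te}. We use the
scalar model. It gives the weakest limits, and it is the closest to the
extremal couplings found above. At $95\%$ CL,
\begin{equation}
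B(B^0\to K^{*0}\tau^-e^+)<8.0\times10^{-6},\qquad
B(B^0\to K^{*0}\tau^+e^-)<6.8\times10^{-6}.
\end{equation}
Whatever the correlation between the two searches, the sum is below
$1.48\times10^{-5}$ with at least $90\%$ confidence. Hence, for any mixture of
vector, scalar and tensor interactions,
\begin{equation}
B(B_s\to e^\pm\tau^\mp)<6.5\times10^{-4}\quad(90\%\ {\rm CL}).\label{et}
\end{equation}
This is a factor $2.1$ below the direct limit in Eq.~(\ref{direct}), and more
than an order of magnitude below the Drell--Yan bound \cite{dy}.

Equation~(\ref{et}) uses the central value of $\kappa$, but adding the two
limits is conservative enough to cover its error. The fitted branching ratios
are $(1.7\pm2.5)\times10^{-6}$ and $(1.8\pm1.9)\times10^{-6}$ \cite{kst-te}.
Scaled by $1.16$ for the scalar model, they sum to
$(4.1\pm3.6)\times10^{-6}$. With $\delta=0.18$, Eq.~(\ref{stat}) places the
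limit (\ref{et}) at $2.4\sigma$, or at $1.9\sigma$ if the two experimental
errors are fully correlated. The same Gaussian approximation would put the
$90\%$ point near $4\times10^{-4}$, but we keep the weaker figure.

Like any reinterpretation of a search, Eq.~(\ref{et}) relies on the published
signal efficiency and scales inversely with it. The improvement would be lost
only if the true efficiency were less than half of that for the scalar model.

If $L_{SP}=0$, Eq.~(\ref{kva}) gives $\kappa_{VA}=0.67$ for $e\tau$ without
tensors and $1.6$ with them. The corresponding limits on $B(B_s\to e\tau)$ are
$1.0\times10^{-5}$ and $2.4\times10^{-5}$.

In the other five channels, the direct results remain stronger than
Eq.~(\ref{main}) once scalars are allowed. For $\tau^+\tau^-$, for example,
$I_0^-=I_0^+-4m_\tau^2I_1^+=6.0\times10^3$ and $N_-=2.47\times10^6$, which give
$\kappa=4.1\times10^2$. Since this constant is attained, a limit on the total
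$B^0\to K^{*0}\tau^+\tau^-$ branching ratio must reach $1.7\times10^{-5}$
before it can compete with the direct search for general couplings.

\underline{\textbf{\textit{Conclusions}}}:
We have shown that $B(B^0\to K^{*0}l_1l_2)$ bounds $B(B_s\to l_1l_2)$ for every
four-fermion interaction, with the constant given in Eq.~(\ref{main}). The only
hadronic matrix elements needed are $f_{B_s}$ and the three axial form factors.
The constant is optimal for equal flavours and within $9\%$ of optimal for
$e\tau$. With present data it gives
$B(B_s\to e^\pm\tau^\mp)<6.5\times10^{-4}$, which to our knowledge is the
strongest limit on this decay that makes no assumption about the operator
structure. A branching ratio above $2.4\times10^{-5}$ in this channel would
require scalar/pseudoscalar new physics. For electrons, vector/axial-vector
interactions cannot raise $B(B_s\to e^+e^-)$ above $1.4$ times its SM value at
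$95\%$ CL, whatever the long-distance contributions are.

\begin{thebibliography}{99}
\bibitem{mumu} LHCb Collaboration, arXiv:2108.09284; CMS Collaboration,
arXiv:2212.10311.
\bibitem{lhcb-ee} LHCb Collaboration, Phys. Rev. Lett. {\bf 124}, 211802
(2020).
\bibitem{lhcb-tt} LHCb Collaboration, Phys. Rev. Lett. {\bf 118}, 251802
(2017).
\bibitem{belle-et} Belle Collaboration, JHEP {\bf 08} (2023) 178,
arXiv:2301.10989. The value $7.3\times10^{-4}$ listed for $e\tau$ in Table~II
of \cite{dy} is Belle's limit for $\mu\tau$; compare Table~1 of \cite{bjps}.
\bibitem{sm} C.~Bobeth {\it et al.}, Phys. Rev. Lett. {\bf 112}, 101801 (2014).
\bibitem{rk} LHCb Collaboration, Phys. Rev. D {\bf 108}, 032002 (2023),
arXiv:2212.09153.
\bibitem{ang-ee} LHCb Collaboration, arXiv:2502.10291.
\bibitem{kst-tt} LHCb Collaboration, Phys. Rev. Lett. {\bf 136}, 181802 (2026),
arXiv:2510.13716.
\bibitem{kst-te} LHCb Collaboration, arXiv:2506.15347, Sec.~9 and Table~2.
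\bibitem{as} A.~K.~Alok and S.~Uma Sankar, Phys. Lett. B {\bf 620}, 61 (2005).
\bibitem{aps} W.~Altmannshofer, P.~Paradisi and D.~M.~Straub, arXiv:1111.1257.
\bibitem{balta} G.~Balt\`a, A.~Crivellin, J.~Matias and M.~Novoa-Brunet,
arXiv:2609.40072.
\bibitem{bsz16} D.~Be\v{c}irevi\'c, O.~Sumensari and R.~Zukanovich Funchal,
arXiv:1602.00881.
\bibitem{bjps} D.~Be\v{c}irevi\'c, F.~Jaffredo, J.~P.~Pinheiro and
O.~Sumensari, arXiv:2407.19060.
\bibitem{dy} S.~Descotes-Genon, D.~A.~Faroughy, I.~Plakias and O.~Sumensari,
arXiv:2303.07521.
\bibitem{ghz} J.~Gratrex, M.~Hopfer and R.~Zwicky, Phys. Rev. D {\bf 93},
054008 (2016).
\bibitem{jc} S.~J\"ager and J.~Martin Camalich, arXiv:1212.2263.
\bibitem{debruyn} K.~De Bruyn {\it et al.}, Phys. Rev. D {\bf 86}, 014027
(2012); Phys. Rev. Lett. {\bf 109}, 041801 (2012).
\bibitem{horgan} R.~R.~Horgan, Z.~Liu, S.~Meinel and M.~Wingate, Phys. Rev. D
{\bf 89}, 094501 (2014); arXiv:1501.00367, Tables~4, 5 and 11.
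\bibitem{pdg} Particle Data Group, Phys. Rev. D {\bf 110}, 030001 (2024);
Flavour Lattice Averaging Group, arXiv:2111.09849.
\bibitem{bsz} A.~Bharucha, D.~M.~Straub and R.~Zwicky, JHEP {\bf 08} (2016)
098, arXiv:1503.05534.
\bibitem{br-mumu} LHCb Collaboration, JHEP {\bf 11} (2016) 047, erratum JHEP
{\bf 04} (2017) 142.
\end{thebibliography}

\end{document}
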